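\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Quenching by shear flows]{Quenching by shear flows: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a reaction-diffusion equation with ignition nonlinearity in a
strong shear flow. Kiselev and Zlato\v s showed, by means of Malliavin
calculus, that a $C^1$ velocity profile can extinguish every compactly
supported flame if its flat parts are shorter than a critical length,
and cannot if one of them is longer. We give a short, self-contained
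proof of this theorem, including the description of the critical
length. It rests on two integrations by parts: an interaction identity
of Glimm--Bony type away from the flat parts, and a convexity inequality
across them. The profile only needs to be continuous.
\end{abstract}

\maketitle

\section{Introduction}

The temperature of a premixed flame carried by a shear flow is commonly
modeled by
\begin{equation}\label{1.1}
T_t+Au(y)T_x=\kappa\Delta T+Mf(T),\qquad T(0,x,y)=T_0(x,y)\in[0,1].
\end{equation}
The constants $\kappa,M>0$ measure diffusion and reaction, and
$A\in\bbR$ is the amplitude of the flow. The profile $u$ is continuous
and $h$-periodic, and the equation is posed on
$D=\bbR\times(\bbR/h\bbZ)$. The reaction $f\not\equiv0$ is Lipschitz on
$[0,1]$ and has an ignition temperature $\theta_0>0$:
\begin{equation}\label{1.2}
f=0\ \text{ on }[0,\theta_0],\qquad f(1)=0,\qquad 0\le f(T)\le T.
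\end{equation}

In a fluid at rest, small hot regions die out and large ones spread, as
was shown by Kanel' \cite{Kanel}. Constantin, Kiselev, and Ryzhik
\cite{CKR} asked which flows can put out arbitrarily large flames, and
introduced the following notion.

\begin{definition}
The profile $u$ is {\it quenching} if for each $L$ there is $A_0$ such
that, whenever $|A|\ge A_0$ and $T_0$ vanishes for $|x|>L$, the solution
of \eqref{1.1} tends to zero uniformly on $D$ as $t\to\infty$.
\end{definition}

The answer depends on the {\it plateaux} of $u$, the maximal intervals
of positive length on which $u$ is constant. Hypoellipticity was used in
\cite{CKR} to prove quenching for smooth profiles that are nowhere flat
to infinite order, except possibly on a short interval. The same paper
shows that a long plateau prevents quenching. The sharp result, Theorem
\ref{T.3.2} below, was obtained for $u\in C^1$ by Kiselev and Zlato\v s
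\cite[Theorem 3.1]{KZ}. It says that the two regimes are separated by a
single plateau length $\ell$, which is determined by a Dirichlet problem
without flow. Spectral methods \cite{CKRZ,Z} later gave quenching for
much more general flows. Among shear flows on $D$ they cover those
without plateaux, so they do not identify $\ell$. We know of no proof of
the sharp result other than the original one.

That proof represents the solution of the linear equation through the
Brownian functional $\int_0^tu(W_s)\,ds$. An absolute continuity
criterion from Malliavin calculus controls the atoms of this functional,
and a compactness argument makes the control uniform. The resulting
pointwise bounds, with a separate estimate for an initial time layer,
allow $T$ to be compared with a Dirichlet solution on each plateau.

We keep the idea of this last comparison, but replace pointwise bounds
by the $L^2_{t,x}$ norm of $T$ along each streamline $y=\mathrm{const}$.
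One can then work directly with \eqref{1.1}. The temperatures of two
nearby layers of fluid are almost equal in this norm, by the energy
inequality. If the layers move at different speeds, their temperatures
are also almost orthogonal for large $|A|$, so both are small. Across a
plateau, the squared norm of the (time-weighted) excess of $T$ over the
Dirichlet solution is convex in $y$, so its smallness at the two edges
is enough. This argument needs no probability, hypoellipticity, or
spectral theory, no uniformity in $y$, no initial layer, and no
derivative of $u$.

The orthogonality comes from a classical device of one-dimensional
hyperbolic and kinetic theory, the interaction functional of Glimm
\cite{Glimm} and Bony \cite{Bony}; see \cite{BB} for a viscous version.
Exploiting a gradient bound independent of the amplitude is also a
familiar idea in large drift problems \cite{BHN,CKRZ}. No result of
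these papers is used below. We do not discuss the estimates on the size
of $A_0$ that form a separate part of \cite{KZ}.

Section \ref{S.2} contains the two streamline estimates. In Section
\ref{S.3} we state the theorem, deduce it from them, and check that
$0<\ell<\infty$.

\section{Streamline Integrals}\label{S.2}

Measuring time in units of $1/M$ and length in units of
$\sqrt{\kappa/M}$, we take $\kappa=M=1$ from now on, except in the
statements of Theorem \ref{T.3.2} and Proposition \ref{P.3.4}. By the
comparison principle it suffices to consider the solutions $0\le T\le1$
of
\begin{equation}\label{2.1}
T_t+Au(y)T_x=\Delta T+f(T),\qquad T(0,x,y)=\chi_{[-L,L]}(x).
\end{equation}
We take for granted only well-posedness, interior regularity, and the
comparison principle for uniformly parabolic equations with bounded
drift. For each fixed $A$ they give
$T\le e^{L-|x|+(2+|A|\|u\|_\infty)t}$ and corresponding decay of
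derivatives, which justifies the integrations by parts in $x$ below.

Fix $L,\tau>0$. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the
norm and inner product of $L^2((0,\tau)\times\bbR)$, and write $T[y]$
for the function $(t,x)\mapsto T(t,x,y)$. Multiplying \eqref{2.1} by $1$
and by $T$ and integrating, we get
\[
\frac d{dt}\int_DT\le\int_DT,\qquad
\frac12\frac d{dt}\int_DT^2+\int_D|\nabla T|^2\le\int_DT.
\]
Hence $\int_DT\le2Lhe^t$, and with $B\equiv2Lhe^\tau$ we have for all $A$
\begin{equation}\label{2.2}
\sup_{t\le\tau}\int_DT\le B,\qquad
\int_0^\tau\!\!\int_DT^2\le B,\qquad
\int_0^\tau\!\!\int_D|\nabla T|^2\le B.
\end{equation}
By the Cauchy--Schwarz inequality, the last two bounds yield
\begin{equation}\label{2.3}
\|T[y]-T[z]\|\le\sqrt{B|y-z|},\qquad \|T[y]\|\le\sqrt{B/h}+\sqrt{Bh}.
\end{equation}

Our first lemma is the only place where the size of $A$ matters.

\begin{lemma}\label{L.2.1}
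If $y_0$ is not an interior point of a plateau, then $\|T[y_0]\|\to0$ as
$|A|\to\infty$.
\end{lemma}

\begin{proof}
Let $0<\delta<h/2$. On $(y_0-\delta,y_0+\delta)$ the function $u$ is
continuous and not constant. So there are $\gamma>0$ and smooth
$\eta_1,\eta_2\ge0$, each with integral $1$ and compact support in this
interval, such that
\[
u(y)-u(z)\ge\gamma\qquad\text{for }y\in\operatorname{supp}\eta_1,\
z\in\operatorname{supp}\eta_2.
\]
For $k=1,2$ define the following functions of $(t,x)$:
\[
\rho_k\equiv\int\eta_kT\,dy,\qquad j_k\equiv\int\eta_kuT\,dy,\qquad
r_k\equiv\int\big(\eta_k''T+\eta_kf(T)\big)\,dy.
\]
Equation \eqref{2.1} gives
\begin{equation}\label{2.4}
\partial_t\rho_k+\partial_x(Aj_k-\partial_x\rho_k)=r_k,
\end{equation}
and since $T\ge0$,
\begin{equation}\label{2.5}
j_1\rho_2-\rho_1j_2
=\iint\big(u(y)-u(z)\big)\eta_1(y)\eta_2(z)\,T[y]\,T[z]\,dy\,dz
\ge\gamma\rho_1\rho_2.
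\end{equation}
Consider the interaction functional
\[
Q(t)\equiv\iint_{x<x'}\rho_1(t,x)\rho_2(t,x')\,dx\,dx'.
\]
When we differentiate it using \eqref{2.4}, the fluxes leave only
boundary terms on $x=x'$, and we obtain
\begin{align*}
A\int_\bbR(j_1\rho_2-\rho_1j_2)\,dx
={}&-Q'(t)+\int_\bbR(\rho_2\,\partial_x\rho_1-\rho_1\,\partial_x\rho_2)\,dx\\
&+\iint_{x<x'}\big(r_1(x)\rho_2(x')+\rho_1(x)r_2(x')\big)\,dx\,dx'.
\end{align*}
By \eqref{2.2}, the norms $\|\rho_k\|$ and $\|\partial_x\rho_k\|$ are
bounded independently of $A$. So are the $L^1(\bbR)$ norms of
$\rho_k(t,\cdot)$ and $r_k(t,\cdot)$ for $t\le\tau$, and therefore
$Q(0)$ and $Q(\tau)$. Integrating the identity over $(0,\tau)$ and using
\eqref{2.5}, we find
\[
0\le\langle\rho_1,\rho_2\rangle\le C_\delta/|A|
\]
with $C_\delta$ independent of $A$.

On the other hand, $\rho_k$ is an average of the $T[y]$ with
$|y-y_0|<\delta$, so $\|\rho_k-T[y_0]\|\le\sqrt{B\delta}$ by
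\eqref{2.3}. Thus
\[
\|\rho_1\|^2+\|\rho_2\|^2=\|\rho_1-\rho_2\|^2+2\langle\rho_1,\rho_2\rangle
\le4B\delta+2C_\delta/|A|.
\]
It follows that $\limsup_{|A|\to\infty}\|T[y_0]\|\le3\sqrt{B\delta}$,
and we let $\delta\to0$.
\end{proof}

We turn to the plateaux. For $0<l<\infty$ let $\phi_{l,L}$ solve
\begin{equation}\label{2.6}
\phi_t=\Delta\phi+f(\phi)\ \text{ on }\bbR\times(0,l),\qquad
\phi|_{y=0,l}=0,\qquad\phi|_{t=0}=\chi_{[-L,L]}(x).
\end{equation}
Let $c$ be the Lipschitz constant of $f$, and write $v_+=\max\{v,0\}$.

\begin{lemma}\label{L.2.2}
If $u=0$ on $[0,b]$ and $0<b\le l$, then for all $A$ and $y\in[0,b]$,
\[
\|(T-\phi_{l,L})_+[y]\|\le e^{c\tau}\max\big\{\|T[0]\|,\|T[b]\|\big\}.
\]
\end{lemma}

\begin{proof}
On $\bbR\times[0,b]$ put $v\equiv e^{-ct}(T-\phi_{l,L})$, and let
$n(y)\equiv\|v_+[y]\|^2$. The energy inequality holds for $\phi_{l,L}$
as it does for $T$, so $n$ is continuous on $[0,b]$, as in \eqref{2.3}.
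We have $v=0$ at $t=0$, and wherever $v>0$,
\[
v_t-\Delta v=e^{-ct}\big(f(T)-f(\phi_{l,L})\big)-cv\le0.
\]
Multiply by $2\zeta(y)v_+$, where $0\le\zeta\in C_c^\infty(0,b)$, and
integrate by parts:
\[
\int_0^b\zeta''n\,dy\ \ge\ \iint\zeta\,v_+(\tau,x,y)^2\,dx\,dy
+2\int_0^\tau\!\!\iint\zeta\,|\nabla v_+|^2\,dx\,dy\,dt\ \ge\ 0.
\]
So $n$ is convex, and $n(y)\le\max\{n(0),n(b)\}$. Since $v_+\le T$ and
$(T-\phi_{l,L})_+\le e^{c\tau}v_+$ for $t\le\tau$, this is the claim.
\end{proof}

\section{The Quenching Profiles}\label{S.3}

To pass from $L^2$ to uniform bounds, let $P_tg$ denote the solution at
time $t$ of
\[
\Phi_t+Au(y)\Phi_x=\Delta\Phi\ \text{ on }D,\qquad\Phi|_{t=0}=g.
\]
The operators $P_t$ preserve order and constants. The next estimate is
known, and is usually derived from a Nash inequality (see \cite{FKR}).
For shear flows it has a direct proof.

\begin{lemma}\label{L.3.1}
There is $C_h$, depending only on $h$, such that
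$\|P_tg\|_\infty\le C_ht^{-1/4}\|g\|_{L^2(D)}$ for $t\ge1$.
\end{lemma}

\begin{proof}
The Fourier transform of $\Phi$ in $x$ satisfies
$\hat\Phi_t=\hat\Phi_{yy}-(\xi^2+iA\xi u)\hat\Phi$. As $u$ is real,
$q\equiv e^{2\xi^2t}|\hat\Phi|^2$ satisfies $q_t\le q_{yy}$. For $t\ge1$
the heat kernel of $\bbR/h\bbZ$ is bounded by a constant $K=K(h)$, so
\[
|\hat\Phi(t,\xi,y)|\le\sqrt K\,e^{-\xi^2t}\,
\|\hat g(\xi,\cdot)\|_{L^2(0,h)}.
\]
Now integrate in $\xi$, and apply the Cauchy--Schwarz inequality and
Plancherel's theorem.
\end{proof}

Here is the theorem of Kiselev and Zlato\v s, with their hypothesis
$u\in C^1$ weakened to continuity.

\begin{theorem}\label{T.3.2}
Let $\ell=\ell(M,\kappa,f)$ be the infimum of those $l>0$ for which the
problem
\begin{equation}\label{3.1}
\phi_t=\kappa\Delta\phi+Mf(\phi)\ \text{ on }\bbR\times(0,l),\qquad
\phi|_{y=0,l}=0,
\end{equation}
with some compactly supported initial datum
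$\bbR\times[0,l]\to[0,1]$, has a solution that does not tend to zero
uniformly as $t\to\infty$. Then $0<\ell<\infty$, and a continuous
periodic profile is
\begin{itemize}
\item[(i)] quenching if its longest plateau has length less than $\ell$
(or if it has no plateau);
\item[(ii)] not quenching if it has a plateau of length greater than
$\ell$.
\end{itemize}
\end{theorem}

{\it Remark.} Admitting only smooth data supported in the open strip
gives the same $\ell$. Indeed, on any slightly wider strip there is such
a datum above the given one, and the comparison principle applies.
\smallskip

As in \cite{KZ}, we obtain the theorem from a statement about strips of
a fixed width. This statement also decides the case when the longest
plateau has length exactly $\ell$.

\begin{proposition}\label{P.3.3}
Let $0<l<\infty$, and let $\phi_{l,L}$ be given by \eqref{2.6}.
\begin{itemize}
\item[(i)] If no plateau of $u$ is longer than $l$, and
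$\phi_{l,L}\to0$ uniformly as $t\to\infty$ for every $L$, then $u$ is
quenching.
\item[(ii)] If some plateau of $u$ has length at least $l$, and this
convergence fails for some $L$, then the solution of \eqref{2.1} does
not tend to zero uniformly for any $A$.
\end{itemize}
\end{proposition}

\begin{proof}
Replacing $T$ by $T(t,x+Au(a)t,y+a)$ changes the profile to
$u(\cdot+a)-u(a)$. It preserves the initial datum in \eqref{2.1}, as
well as integrals and suprema along streamlines. So whenever we study
one interval on which $u$ is constant, we may assume that it starts at
$0$ and that $u=0$ on it.

(ii) If $u=0$ on $[0,l]$, then $T\ge\phi_{l,L}$ on $\bbR\times[0,l]$ by
comparison.

(i) Fix $L$, let $\eps\equiv\theta_0/(2e)$, and choose $\tau>1$ so that
$\phi_{l,L}\le\eps$ for $t\ge\tau-1$. We claim that for every $y$,
\[
E_A(y)\equiv\int_{\tau-1}^\tau\int_\bbR\big(T(t,x,y)-\eps\big)_+^2\,dx\,dt
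\to0\qquad\text{as }|A|\to\infty.
\]
If $y$ lies in no plateau, this follows from $E_A(y)\le\|T[y]\|^2$ and
Lemma \ref{L.2.1}. Otherwise we may assume that $y$ lies in a plateau
$[0,b]$, with $b\le l$, on which $u=0$. Then the choice of $\tau$, Lemma
\ref{L.2.2}, and Lemma \ref{L.2.1} at the endpoints $0$ and $b$ give
\[
E_A(y)\le\|(T-\phi_{l,L})_+[y]\|^2
\le e^{2c\tau}\max\big\{\|T[0]\|^2,\|T[b]\|^2\big\}\to0.
\]

The functions $E_A$ are uniformly bounded by \eqref{2.3}, so
$\int_0^hE_A\,dy\to0$ by dominated convergence. Hence for each
sufficiently large $|A|$ there is $s\in[\tau-1,\tau]$ such that
$g\equiv(T(s,\cdot,\cdot)-\eps)_+$ satisfies
$\|g\|_{L^2(D)}\le\eps/C_h$. From $f(T)\le T$ and Lemma \ref{L.3.1},
\[
T(s+1,\cdot,\cdot)\le e\,P_1(\eps+g)\le2e\eps=\theta_0.
\]
By the maximum principle $T\le\theta_0$ at all later times, so the
reaction has stopped and
$T(s+1+t,\cdot,\cdot)=P_tT(s+1,\cdot,\cdot)$. This tends to zero
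uniformly, again by Lemma \ref{L.3.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.3.2}]
In case (i), pick $l\in(0,\ell)$ at least as large as the length of
every plateau. By the definition of $\ell$, all the $\phi_{l,L}$ tend to
zero uniformly, and Proposition \ref{P.3.3}(i) applies.

In case (ii), there is an $l$, smaller than the length of the plateau,
for which \eqref{3.1} has a non-decaying solution with compactly
supported datum. This solution lies below $\phi_{l,L}$ for large $L$,
and Proposition \ref{P.3.3}(ii) applies.

The inequalities $0<\ell<\infty$ are contained in the next proposition.
\end{proof}

Both bounds below are known \cite{CKR,KZ}. The radial subsolution in the
proof is that of \cite{CKR}, with a paraboloid in place of a Bessel
function.

\begin{proposition}\label{P.3.4}
We have $\pi\sqrt{\kappa/M}\le\ell<\infty$.
\end{proposition}

\begin{proof}
Again let $\kappa=M=1$. If $l<\pi$, choose $1<k<\pi/l$. The function
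\[
e^{(1-k^2)t}\,\frac{\cos\big(k(y-l/2)\big)}{\cos(kl/2)}
\]
solves $\phi_t=\Delta\phi+\phi$. On $\bbR\times[0,l]$ it is positive,
and at least $1$ when $t=0$. It therefore dominates every solution of
\eqref{3.1} with values in $[0,1]$. Since it tends to zero uniformly,
$\ell\ge\pi$.

As $f\not\equiv0$, there are $m>0$ and $0<\alpha<\beta<1$ with $f\ge m$
on $[\alpha,\beta]$. Let $R\equiv2\sqrt{(\beta-\alpha)/m}$,
$r\equiv\sqrt{x^2+y^2}$, and
\[
\psi\equiv\begin{cases}
\beta-mr^2/4,&r\le R,\\[2pt]
\big(\alpha-\tfrac12mR^2\log(r/R)\big)_+,&r\ge R.
\end{cases}
\]
The values and first derivatives match at $r=R$. For $r<R$ we have
$\Delta\psi=-m\ge-f(\psi)$, and for $r>R$ the function $\psi$ is the
positive part of a harmonic function. Hence $\Delta\psi+f(\psi)\ge0$ in
the sense of distributions. The support of $\psi$ is a disc, so a
translate of it fits inside $\bbR\times(0,l)$ for large $l$. The
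solution of \eqref{3.1} that starts from the corresponding translate of
$\psi$ stays above it for all time, and so $\ell<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHN} H.~Berestycki, F.~Hamel, and N.~Nadirashvili,
{\it Elliptic eigenvalue problems with large drift and applications to
nonlinear propagation phenomena}, Comm. Math. Phys. {\bf 253} (2005),
451--480.

\bibitem{BB} S.~Bianchini and A.~Bressan, {\it Vanishing viscosity
solutions of nonlinear hyperbolic systems}, Ann. of Math. {\bf 161}
(2005), 223--342.

\bibitem{Bony} J.-M.~Bony, {\it Solutions globales born\'ees pour les
mod\`eles discrets de l'\'equation de Boltzmann en dimension 1
d'espace}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (1987),
Exp.~XVI, 1--10.

\bibitem{CKR} P.~Constantin, A.~Kiselev, and L.~Ryzhik, {\it Quenching
of flames by fluid advection}, Comm. Pure Appl. Math. {\bf 54} (2001),
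1320--1342.

\bibitem{CKRZ} P.~Constantin, A.~Kiselev, L.~Ryzhik, and A.~Zlato\v s,
{\it Diffusion and mixing in fluid flow}, Ann. of Math. {\bf 168}
(2008), 643--674.

\bibitem{FKR} A.~Fannjiang, A.~Kiselev, and L.~Ryzhik, {\it Quenching of
reaction by cellular flows}, Geom. Funct. Anal. {\bf 16} (2006), 40--69.

\bibitem{Glimm} J.~Glimm, {\it Solutions in the large for nonlinear
hyperbolic systems of equations}, Comm. Pure Appl. Math. {\bf 18}
(1965), 697--715.

\bibitem{Kanel} Ya.~I.~Kanel', {\it Stabilization of the solutions of
the equations of combustion theory with finite initial functions},
Mat. Sb. {\bf 65} (1964), 398--413.

\bibitem{KZ} A.~Kiselev and A.~Zlato\v s, {\it Quenching of combustion
by shear flows}, Duke Math. J. {\bf 132} (2006), 49--72;
arXiv:math/0405397.

\bibitem{Z} A.~Zlato\v s, {\it Diffusion in fluid flow: dissipation
enhancement by flows in 2D}, Comm. Partial Differential Equations
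{\bf 35} (2010), 496--534.

\end{thebibliography}

\end{document}
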